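\documentclass[11pt,twoside]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{introthm}{Theorem}

\DeclareMathOperator\ad{ad}
\DeclareMathOperator\id{id}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Sym{Sym}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\one{\mathbf{1}}
\renewcommand\cal{\mathcal}
\newcommand\al{\alpha}
\newcommand\ep{\varepsilon}
\newcommand\lm{\lambda}
\newcommand\om{\omega}
\newcommand\rt[1]{\mathrm{#1}}

\begin{document}

\title{Tori in Matsuo algebras}
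\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We describe all associative subalgebras of the real Matsuo algebra of any finite $3$-transposition group,
for every positive parameter $\al$ below a threshold determined by the Norton inequality.
Each maximal one comes from a chain of parabolic subgroups,
by splitting every coset idempotent of the chain into at most two parts.
The same description holds over $\CC$ for all but finitely many $\al$.
The threshold is $\frac12$ for symmetric groups and $\frac14$ for Weyl groups of types $\rt D$ and $\rt E$,
and in types $\rt A$ and $\rt D$ we show that the description fails at the threshold.
For $\Sym(n)$, where the range includes the vertex algebra values $\frac14$ and $\frac1{32}$,
associative subalgebras have dimension at most $n-1$, and exactly $(2n-3)!!$ attain this bound.
\end{abstract}

A nonassociative algebra can be studied through its {\em tori}, the maximal associative subalgebras.
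In the weight-$2$ algebra of a real vertex operator algebra of moonshine type,
a torus is a decomposition of the conformal vector into commuting Virasoro vectors which cannot be refined.
Meyer and Neutsch \cite{mn} began the study of tori in the Griess algebra,
and Miyamoto \cite{miyamoto} proved their conjecture that the dimension is at most $48$.
Dong, Li, Mason and Norton \cite{dlmn} built associative subalgebras from chains of root systems.

The Matsuo algebra $M_\al(\cal G)$ of a $3$-transposition group with Fischer space $\cal G$ \cite{matsuo,hrs}
is the general setting for that construction.
Every subspace $\cal H$ of $\cal G$, or parabolic subgroup, spans a subalgebra with an identity $\id_{\cal H}$,
and for $\cal H\subset\cal K$ the difference $\id_{\cal K}-\id_{\cal H}$ is an idempotent, which we call a {\em coset idempotent}.
Rehren \cite{rehren} studied these under the name of linear idempotents.
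He proved that they have the Seress property, for indeterminate $\al$ and under a hypothesis on the group,
and so obtained tori from chains of parabolic subgroups.
This leaves the converse question: how much of an {\em arbitrary} torus comes from the group?
Outside Jordan algebras, we know of complete lists of tori only in small dimension,
where Castillo-Ramirez \cite{cr15} obtained them from lists of all idempotents.

We answer the question for all finite $3$-transposition groups, without using their classification.
Section~\ref{sec pre} fixes notation.
In Section~\ref{sec norton} we polarise the Norton inequality to a bilinear form on the lines of $\cal G$,
and call $\al>0$ {\em admissible} if this form and the Frobenius form are positive definite.

\begin{introthm}[\ref{thm interval}, \ref{thm weyl threshold}]
The admissible values form an interval $(0,\al_{\cal G})$,
and $\al_{\cal G}\geq\frac1k$ if every point is collinear with at most $k$ others.
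We have $\al_{\cal G}=\frac12$ for $\cal A_n$, $n\geq3$,
and $\al_{\cal G}=\frac14$ for $\cal D_n$, $n\geq4$, and $\cal E_6,\cal E_7,\cal E_8$.
\end{introthm}

Section~\ref{sec idempots} treats idempotents, and Section~\ref{sec tori} proves the main result.

\begin{introthm}[\ref{thm main}]
Let $\al$ be admissible and $T$ a torus of $M_\al(\cal G)$.
There is a chain of subspaces $\emptyset=\cal H_0\subset\dotsm\subset\cal H_r=\cal G$
such that each $\id_{\cal H_j}-\id_{\cal H_{j-1}}$ is a primitive idempotent of $T$ or the sum of two.
\end{introthm}

\noindent
Sums of two do occur, so the linear idempotents do not give every torus.
The theorem says that this splitting is all that they miss.
It also yields a formula for the largest dimension of a torus which involves only the group.

The proof compares the Matsuo product with the pointwise product of functions on $\cal G$.
The coordinates of a torus map $\cal G$ to an affine space and preserve collinearity,
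and the comparison (Lemma~\ref{lem hadamard}) allows at most three directions, in any plane, for lines on which this map is injective.
The collinearity condition is the one which defines abelian subspaces of holonomy Lie algebras,
as in the work of Aguirre, Felder and Veselov \cite{afv} on Gaudin subalgebras.
Our division of $\cal G$ into blocks is modelled on the edge classes of Gallai \cite{gallai},
and the bound of two parts is analogous to his theorem on colourings of complete graphs without three-coloured triangles.

Sections~\ref{sec an} and~\ref{sec dn} apply this to Weyl groups.

\begin{introthm}[\ref{thm sym}]
For $0<\al<\frac12$, tori in the Matsuo algebra of $\Sym(n)$ have dimension at most $n-1$.
Those of dimension $n-1$ are in bijection with rooted binary trees on $n$ labelled leaves.
\end{introthm}

\begin{introthm}[\ref{thm de}]
For $0<\al<\frac14$, the largest dimension of a torus is $\lfloor\frac{3n}2\rfloor-1$ in $M_\al(\cal D_n)$,
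and $7,10,12$ in $M_\al(\cal E_6),M_\al(\cal E_7),M_\al(\cal E_8)$.
\end{introthm}

Two things are not done here.
We do not solve the equations for the two parts of a coset idempotent.
Nor do we classify tori at the threshold, where new continuous families appear (Lemma~\ref{lem sharp}).
Thus at $\al=\frac14$ we cover type $\rt A$, but not types $\rt D$ and $\rt E$.

\section{Preliminaries}
\label{sec pre}

A {\em $3$-transposition group} is a group generated by a normal set of involutions whose pairwise products have order at most $3$.
Its {\em Fischer space} $\cal G$ has these involutions as points.
Two points are collinear, $x\sim y$, if they do not commute,
and then $\{x,y,x\wedge y\}$ is a line, where $x\wedge y$ is the conjugate of either by the other.
We write $\tau_x$ for the permutation of $\cal G$ given by conjugation by $x$.
Throughout, $\cal G$ is finite.
A {\em subspace} is a subset closed under $\wedge$.
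We write $\cal A_n,\cal D_n,\cal E_n$ for the Fischer spaces of the simply-laced Weyl groups.

Two distinct lines $\{x,y,y'\}$ and $\{x,w,w'\}$ span a dual affine plane of order $2$ or an affine plane of order $3$ \cite{asch3}.
Explicitly, put
\begin{equation}
\label{eq plane points}
a=y\wedge w,\quad a'=y'\wedge w',\quad b=y\wedge w',\quad b'=y'\wedge w
\end{equation}
whenever these are defined.
In the dual affine plane, either $a,a'$ are defined and equal, or $b,b'$ are defined and equal.
In the affine plane all four are defined, and the remaining lines are
\begin{equation}
\label{eq plane lines}
\{x,a,a'\},\ \{x,b,b'\},\ \{y,a',b'\},\ \{y',a,b\},\ \{w,a',b\},\ \{w',a,b'\}.
\end{equation}
Exchanging $y$ with $y'$ exchanges $a$ with $b'$ and $a'$ with $b$.

\begin{definition}[\cite{matsuo}]
The {\em Matsuo algebra} $A=M_\al(\cal G)$ has basis $\cal G$, with product and {\em Frobenius form}
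\[
xy=\begin{cases}x\\ \frac\al2(x+y-x\wedge y)\\ 0\end{cases}
\qquad
(x,y)=\begin{cases}1&\text{ if }x=y,\\ \frac\al2&\text{ if }x\sim y,\\ 0&\text{ otherwise.}\end{cases}
\]
\end{definition}

Except in Corollary~\ref{cor complex}, the field is $\RR$ and $\al>0$.
We regard $u=\sum u_xx$ as a function on $\cal G$.
We write $u*v$ for the pointwise product, and $\one_X$ for the indicator function of $X\subseteq\cal G$.
In coordinates,
\begin{equation}
\label{eq product}
(uv)_x=u_xv_x+\frac\al2\sum_{\{x,y,z\}}\bigl(u_x(v_y+v_z)+v_x(u_y+u_z)-u_yv_z-u_zv_y\bigr),
\end{equation}
summed over the lines through $x$. Multiplication by a point is
\begin{equation}
\label{eq ad}
\ad(x)u=\frac\al2(u-\tau_xu)+(x,u)x.
\end{equation}
This operator is self-adjoint, so $(uv,w)=(u,vw)$ for all $u,v,w\in A$.
The $\lm$-eigenspace of $\ad(u)$ is denoted $A^u_\lm$.
Idempotents are {\em orthogonal} if their product is $0$.
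A nonzero idempotent is {\em primitive} if it is not a sum of two nonzero orthogonal idempotents.

A subspace $\cal H$ spans a subalgebra $M_\al(\cal H)$.
Suppose that its connected components are $\cal H^i$, and that a point of $\cal H^i$ is collinear with $k_i$ points of $\cal H$.
By \eqref{eq product}, as in \cite{rehren}, this subalgebra has identity
\begin{equation}
\label{eq id}
\id_{\cal H}=\sum_i\frac{1}{1+\frac12\al k_i}\one_{\cal H^i}.
\end{equation}
In particular $\id_{\cal H}$ is positive on $\cal H$ and constant on each line of $\cal H$.
We put $\id_\emptyset=0$ and $\id=\id_{\cal G}$.

\section{The Norton form}
\label{sec norton}

Let $\Omega$ be the space of skew-symmetric matrices $\om$ indexed by $\cal G$
such that $\om_{xy}=0$ unless $x\sim y$, and $\om_{xy}=\om_{yz}=\om_{zx}$ for every line $\{x,y,z\}$.
Its dimension is the number of lines.
For $u,v\in A$ define $u\times v\in\Omega$ by
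\begin{equation}
\label{eq bracket}
(u\times v)_{xy}=\det\begin{pmatrix}1&1&1\\u_x&u_y&u_z\\v_x&v_y&v_z\end{pmatrix},\qquad z=x\wedge y.
\end{equation}
Noncollinear points have $x\times y=0$.
On a line we have $x\times y=y\times z=z\times x$, and one such element for each line gives a basis of $\Omega$.
Let $E$ be the adjacency matrix of $\sim$, so that $\Gamma=I+\frac\al2E$ is the Gram matrix of the Frobenius form.

\begin{lemma}
\label{lem commutator}
There is a linear map $\partial\colon\Omega\to\End(A)$ with $\partial(u\times v)=[\ad(u),\ad(v)]$.
It has the form $\partial(\om)=\frac\al2(\om+\al C(\om))$, where $C$ is the linear map, independent of $\al$, with
\[
C(x\times y)=\tfrac12\bigl((x\times y)E+\tau_x\tau_y-\tau_y\tau_x\bigr)\quad\text{for }x\sim y.
\]
\end{lemma}
\begin{proof}
By \eqref{eq ad}, the adjoints of noncollinear points commute.
For a line $\{x,y,z\}$, the same formula gives
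\[
[\ad(x),\ad(y)]u=\frac{\al^2}4(\tau_x\tau_y-\tau_y\tau_x)u
+\frac\al2\bigl((y-z,u)x+(z-x,u)y+(x-y,u)z\bigr).
\]
The last term is $\frac\al2(x\times y)\Gamma u$.
As $\tau_x\tau_y=\tau_y\tau_z=\tau_z\tau_x$, the whole expression is invariant under cyclic permutation of $x,y,z$.
The lemma follows by bilinearity.
\end{proof}

\begin{definition}
\label{def admissible}
The {\em Norton form} is the symmetric bilinear form on $\Omega$ given by
\begin{equation}
\label{eq norton}
N(u\times v,u'\times v')=(uu',vv')-(uv',vu')=(\partial(u\times v)v',u').
\end{equation}
We call $\al>0$ {\em admissible} if the Frobenius form and the Norton form are both positive definite.
\end{definition}

The last expression in \eqref{eq norton} shows that $N$ is well defined in its first argument,
and the symmetry of the middle expression gives the same for the second.
The Norton inequality is the assertion $N(u\times v,u\times v)\geq0$.
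Its polarisation on tensors appears in \cite{whybrow,fox}; for Matsuo algebras it descends to the much smaller space $\Omega$.
Since $\om'=\frac16\sum_{x,y}\om'_{xy}\,x\times y$, we have
\begin{equation}
\label{eq trace}
N(\om,\om')=\tfrac16\tr\bigl(\om'^{\mathsf T}\,\Gamma\,\partial(\om)\bigr).
\end{equation}
We indicate the parameter by a subscript when it varies.

\begin{theorem}
\label{thm interval}
The admissible values form a nonempty interval $(0,\al_{\cal G})$. Moreover:
\begin{enumerate}
\itemsep0pt
\item[i.] if every point is collinear with at most $k$ others, $k\geq1$, then $\al_{\cal G}\geq\frac1k$;
\item[ii.] if $\Gamma_\beta$ is positive definite and $N_\beta$ is positive semidefinite, then $\al_{\cal G}\geq\beta$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq trace}, $N_\al(\om,\om')/\al$ tends to $\frac1{12}\tr(\om'^{\mathsf T}\om)$ as $\al\to0$, so small values are admissible.
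Admissibility is an open condition. Let $\al_0$ be the least positive value which is not admissible; if there is none, we are done.
If $\Gamma_{\al_0}$ is not positive definite, then $\al_0\geq\frac2k$ and no $\Gamma_\beta$ with $\beta\geq\al_0$ is positive definite,
so the theorem holds with $\al_{\cal G}=\al_0$.

Otherwise $N_{\al_0}$ has a nonzero element $\om$ in its radical.
By \eqref{eq norton}, $\partial_{\al_0}(\om)=0$, that is, $C(\om)=-\om/\al_0$. Hence
\[
N_\beta(\om,\om)=\frac\beta{12}\Bigl(1-\frac\beta{\al_0}\Bigr)\tr(\om^{\mathsf T}\Gamma_\beta\,\om),
\]
which is negative if $\beta>\al_0$ and $\Gamma_\beta$ is positive definite.
This proves the first assertion and ii.

For i., scale $\om$ so that its largest entry is $1$.
It suffices to show that the entries of the skew-symmetric matrix $C(\om)$ have absolute value at most $k$.
This bound holds for $\om E$.
It remains to see that, for distinct points $s,t$, at most $k$ cyclically ordered lines $(x,y,z)$ satisfy $\tau_x\tau_ys=t$.
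For such a line the points $\tau_xs,\tau_ys,\tau_zs$ are distinct,
so after a cyclic permutation $\tau_ys\notin\{s,t\}$.
Then $y\sim s$, and $x=(\tau_ys)\wedge t$ is determined by $y$.
\end{proof}

Recall that $\cal D_{n+1}$ is the double of $\cal A_n$:
it has points $x^+,x^-$ for $x\in\cal A_n$, and lines $\{x^\ep,y^\eta,(x\wedge y)^{\ep\eta}\}$ \cite{rehren}.
It follows from the definitions that
\begin{equation}
\label{eq double}
\iota\colon M_{2\al}(\cal A_n)\to M_\al(\cal D_{n+1}),\qquad x\mapsto x^++x^-,
\end{equation}
is an embedding of algebras which doubles the Frobenius form.

\begin{theorem}
\label{thm weyl threshold}
We have $\al_{\cal A_n}\geq\frac12$, with equality for $n\geq3$.
For $\cal G=\cal D_n$, $n\geq4$, and for $\cal G=\cal E_6,\cal E_7,\cal E_8$, we have $\al_{\cal G}=\frac14$.
\end{theorem}
\begin{proof}
Sending a reflection to the orthogonal projection onto its root
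identifies $M_{1/2}(\cal A_n)$ with the Jordan algebra of symmetric operators on $\RR^n$,
and the Frobenius form with the trace form.
In terms of operator commutators, $[\ad(u),\ad(v)]w=\frac14[[u,v],w]$, and so
\[
N(u\times v,u'\times v')=\tfrac14\tr\bigl([u,v][u',v']^{\mathsf T}\bigr).
\]
Thus $N_{1/2}$ is positive semidefinite of rank at most $\binom n2$.
For $n\geq3$ this is less than the number $\binom{n+1}3$ of lines.
Theorem~\ref{thm interval} now gives the first assertion.

Let $\cal G$ come from any simply-laced root lattice $R$, with roots of norm $2$.
Then $\Gamma$ is the sum of $(1-2\al)I$ and $\frac\al2$ times the positive semidefinite matrix of squared inner products of roots.
So $\Gamma_{1/4}$ is positive definite.
The vertex operator algebra $V^+_{\sqrt2R}$ has a real form $V$ with $V_0=\RR\one$, $V_1=0$
and a positive definite invariant form \cite{flm}.
By \cite{dlmn}, see also \cite[Proposition 3.3]{lsy},
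the algebra $V_2$ with product $uv=u_{(1)}v$ contains $M_{1/4}(\cal G)$,
and the invariant form restricts to a positive multiple of the Frobenius form.

We polarise Miyamoto's proof \cite{miyamoto} of the Norton inequality.
For $u,v,w\in V_2$ put $F(u,v,w)=u_{(2)}v_{(0)}w$.
The commutator formula and skew-symmetry give $F(u,v,w)+F(w,u,v)=2(uv)w$,
whence $F(u,v,w)=(uv)w+(vw)u-(wu)v$.
As $u_{(2)}$ is adjoint to $u_{(0)}$,
\[
(u_{(0)}v-v_{(0)}u,\ u'_{(0)}v'-v'_{(0)}u')=4\bigl((uu',vv')-(uv',vu')\bigr).
\]
So $N_{1/4}$ is positive semidefinite, and $\al_{\cal G}\geq\frac14$.

Finally, in types $\rt D$ and $\rt E$ the space $\cal G$ contains $\cal D_4$.
The map $x\times y\mapsto\iota x\times\iota y$ replaces a line of $\cal A_3$ by the four lines of $\cal D_4$ above it.
It is injective and doubles the Norton form.
As $N_{1/2}$ is degenerate for $\cal A_3$, the value $\frac14$ is not admissible for $\cal G$.
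\end{proof}

\section{Idempotents}
\label{sec idempots}

In this section and the next, $\al$ is admissible.
The first two lemmas are versions of known consequences of the Norton inequality \cite{mn,cr15,cr26}.
Definiteness of $N$ lets us conclude that $e\times u=0$, which is a condition on each line separately.

\begin{lemma}
\label{lem seress}
Let $e$ be an idempotent. Then $e\times u=0$ if and only if $u\in A^e_0\oplus A^e_1$.
Furthermore $(A^e_0\oplus A^e_1)A^e_\lm\subseteq A^e_\lm$ for all $\lm$, that is, $e$ is Seress.
\end{lemma}
\begin{proof}
If $eu=\lm u$, then $N(e\times u,e\times u)=(e,uu)-(eu,eu)=(\lm-\lm^2)(u,u)$.
So $e\times u=0$ when $\lm=0,1$.
Conversely, if $e\times u=0$ then $\ad(u)$ commutes with $\ad(e)$.
It therefore preserves the eigenspaces of $e$, and $0=[\ad(e),\ad(u)]e=e(eu)-eu$.
\end{proof}

\begin{lemma}
\label{lem mn}
\begin{enumerate}
\itemsep0pt
\item[i.] A subalgebra of dimension at least $2$ with an identity $e$ contains an idempotent other than $0$ and $e$.
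\item[ii.] A torus $T$ has a basis of orthogonal idempotents $e_1,\dotsc,e_m$ with $\sum e_i=\id$ and $A^{e_i}_1=\RR e_i$.
\item[iii.] For a torus $T$ and $u\in A$, we have $u\in T$ if and only if $u\times T=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
i. Let $u$ maximise $(u,uu)$ on the unit sphere of the subalgebra. The maximum $\mu$ is positive, as $(e,ee)>0$.
The first and second derivative tests give $uu=\mu u$, and $(w,uw)\leq\frac\mu2$ for unit vectors $w\perp u$ in the subalgebra.
So $u/\mu$ is a nonzero idempotent which does not act as the identity.

ii. The operators of multiplication on $T$ commute and are self-adjoint.
They represent $T$ faithfully, since $(uu,\id)=(u,u)$.
So $T\cong\RR^m$ has a basis of orthogonal idempotents.
The idempotent $\id-\sum e_i$ is orthogonal to them, so it vanishes by maximality.
If the subalgebra $A^{e_i}_1$ had dimension at least $2$, it would contain an idempotent $f\neq0,e_i$.
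By Lemma~\ref{lem seress}, $\ad(e_i)$ commutes with $\ad(f)$ and $\ad(e_j)$, so for $j\neq i$
\[
e_jf=e_j(e_if)=e_i(fe_j)=f(e_ie_j)=0.
\]
Replacing $e_i$ by $f$ and $e_i-f$ would then enlarge $T$.

iii. By Lemma~\ref{lem seress}, $T\times T=0$.
If $u\times T=0$, the same lemma gives $e_iu\in A^{e_i}_1=\RR e_i$, so $u=\sum e_iu\in T$.
\end{proof}

\begin{definition}
For subspaces $\cal H\subset\cal K$, the {\em coset algebra} is
\[
M_\al(\cal K/\cal H)=\{u\in M_\al(\cal K)\mid\id_{\cal H}u=0\}.
\]
We write $o(\cal K/\cal H)$ for the number of orbits of $\la\tau_x\mid x\in\cal H\ra$ on $\cal K\smallsetminus\cal H$.
\end{definition}

\begin{lemma}
\label{lem coset}
The coset algebra is a subalgebra with identity $\id_{\cal K}-\id_{\cal H}$, and it annihilates $M_\al(\cal H)$.
Restriction identifies it with the space of functions on $\cal K\smallsetminus\cal H$ which are constant on the orbits above.
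In particular its dimension is $o(\cal K/\cal H)$.
\end{lemma}
\begin{proof}
It is a subalgebra by Lemma~\ref{lem seress}, and $\id_{\cal K}-\id_{\cal H}$ lies in it and acts as the identity.
By \eqref{eq ad},
\[
(xu,u)=\frac\al4(u-\tau_xu,u-\tau_xu)+(x,u)^2.
\]
As the coefficients in \eqref{eq id} are positive, $\id_{\cal H}u=0$ holds exactly when $\tau_xu=u$ and $(x,u)=0$ for all $x\in\cal H$,
and then $xu=0$.
Restriction is an equivariant isomorphism from the orthogonal complement of $M_\al(\cal H)$ in $M_\al(\cal K)$
to the functions on $\cal K\smallsetminus\cal H$. Now take fixed points.
\end{proof}

The next lemma relates the two products on $A$.

\begin{lemma}
\label{lem hadamard}
If $e_1,e_2,e_3$ are pairwise orthogonal idempotents, then $e_1\times(e_2*e_3)=0$.
Consequently, on a line where some linear combination of them takes three distinct values, one of $e_1,e_2,e_3$ is constant.
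\end{lemma}
\begin{proof}
For $\{i,j,k\}=\{1,2,3\}$ put $h_i=e_j*e_k$.
We have $e_i\times e_j=0$ by Lemma~\ref{lem seress}.
So on a given line there are a function $t$ and scalars $\beta_i,\gamma_i$ with $e_i=\beta_i+\gamma_it$.
On this line \eqref{eq bracket} gives
\begin{equation}
\label{eq vandermonde}
(e_i\times h_i)_{xy}=\gamma_1\gamma_2\gamma_3\,(t_y-t_x)(t_z-t_x)(t_z-t_y).
\end{equation}
Hence $\om=e_i\times h_i$ does not depend on $i$.
Computing $\partial(\om)e_i$ from the three expressions for $\om$, we obtain
\[
\partial(\om)e_i=e_i(e_ih_i)-e_ih_i=e_j(e_ih_j)=e_k(e_ih_k).
\]
The operators $\ad(e_i)$ commute and are self-adjoint.
Fix a joint eigenspace, with eigenvalues $\lm_1,\lm_2,\lm_3$, and let $w_i$ be $\lm_i$ times the component of $h_i$ in it.
The component of $\partial(\om)e_i$ is then
\begin{equation}
\label{eq components}
(\lm_i-1)w_i=\lm_iw_j=\lm_iw_k.
\end{equation}
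If one of the eigenvalues is $0$, this vanishes.
Otherwise \eqref{eq components} gives $w_j=w_k$ for all $j,k$, and then $(\lm_i-1)w_i=\lm_iw_i$ shows that it vanishes again.
So $\partial(\om)e_i=0$, and
\[
N(\om,\om)=-N(\om,h_i\times e_i)=-(\partial(\om)e_i,h_i)=0.
\]
Therefore $\om=0$. The second assertion follows from \eqref{eq vandermonde}.
\end{proof}

\section{Tori}
\label{sec tori}

Fix a torus $T$ with primitive idempotents $e_1,\dotsc,e_m$.
The {\em image} of a point $x$ is
\[
\bar x=\bigl((e_1)_x,\dotsc,(e_m)_x\bigr)\in\RR^m.
\]
As $T\times T=0$, the images of the points of a line of $\cal G$ lie on an affine line.
We call a line {\em one-, two-} or {\em three-valued} according to the number of distinct images.
Lemma~\ref{lem mn}~iii.\ takes the following form:
\begin{equation}
\label{eq criterion}
u\in T\iff u_x\text{ is an affine function of }\bar x\text{ on each two- or three-valued line.}
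\end{equation}
On a two-valued line, the condition is only that $u$ agrees at the two points with equal image.

By Lemma~\ref{lem hadamard}, at most two coordinates vary on a three-valued line.
The sum of all coordinates is constant on it, by \eqref{eq id}.
So its image is parallel to a difference of two standard basis vectors, that is, to a root of $\rt A_{m-1}$.
A plane contains at most three pairs of such roots. Hence
\begin{equation}
\label{eq three}
\text{images of three-valued lines lying in one affine plane have at most three directions.}
\end{equation}
In the next two proofs we use the notation \eqref{eq plane points} and \eqref{eq plane lines},
and we repeatedly apply this rule:
if two points of a line have distinct images, then the image of the third lies on the affine line joining them.

\begin{lemma}
\label{lem meet}
Two three-valued lines which meet have their images in the same affine line.
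\end{lemma}
\begin{proof}
Suppose that $\{x,y,y'\}$ and $\{x,w,w'\}$ are three-valued, with images in distinct affine lines $L$ and $L'$.
The four affine lines joining $\bar y$ or $\bar y'$ to $\bar w$ or $\bar w'$ are distinct.
They lie in the plane of $L$ and $L'$, and are parallel to neither.
By \eqref{eq three}, two of them which meet cannot both contain the image of a three-valued line.

In the dual affine case we may assume $a=a'$.
Then $\bar a$ lies on both $\bar y\bar w$ and $\bar y'\bar w'$.
None of $\bar y,\bar w,\bar y',\bar w'$ lies on both, so $\{y,w,a\}$ and $\{y',w',a\}$ are three-valued, a contradiction.

In the affine case, $\{y,w,a\}$ and $\{y,w',b\}$ are not both three-valued.
By symmetry we may assume $\bar a\in\{\bar y,\bar w\}$, and then $\bar a=\bar y$.
The lines $\{x,a,a'\}$ and $\{y',w',a'\}$ give $\bar a'=\bar y'$.
Then $\{y,a',b'\}$ and $\{y',w,b'\}$ give $\bar b'=\bar y'$.
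Now $\{w',a,b'\}$ gives $\bar w'\in L$, a contradiction.
\end{proof}

\begin{definition}
A {\em step} is a pair $(x,y)$ of collinear points with $\bar x=\bar y\neq\overline{x\wedge y}$.
It is an {\em $L$-step} if $L$ is the affine line through these two images.
The {\em blocks} are the classes of the least equivalence relation on $\cal G$
which joins the two points of each step and the three points of each three-valued line.
For a block $X$, let $T_X$ be the space of elements of $T$ supported on $X$.
\end{definition}

\begin{lemma}
\label{lem collinear}
The image of a block lies in an affine line.
\end{lemma}
\begin{proof}
For an affine line $L$, let $d_L(x)$ be the least number of $L$-steps leading from $x$ to a point of a three-valued line with image in $L$,
and $\infty$ if there is no such path. We claim that
\begin{equation}
\label{eq transport}
d_L(w)\leq d_L(x)\quad\text{if $(x,w)$ is a step but not an $L$-step.}
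\end{equation}
We use induction on $d=d_L(x)$, which we may assume finite.
Put $w'=x\wedge w$, so that $\bar x=\bar w\in L$ and $\bar w'\notin L$.

Suppose that $d=0$, and let $\{x,y,y'\}$ be three-valued with image in $L$.
In the dual affine case we may assume $a=a'$.
The line $\{y,w,a\}$ gives $\bar a\in L$, and then $\{y',w',a\}$ gives $\bar a=\bar y'$.
So $\{y,w,a\}$ is three-valued with image in $L$.
In the affine case, $\{y,w,a\}$ and $\{y',w,b'\}$ give $\bar a,\bar b'\in L$, and then $\{w',a,b'\}$ forces $\bar a=\bar b'$.
Exchanging $y$ and $y'$ if necessary, we have $\bar a\neq\bar y'$.
Now $\{y',a,b\}$ and $\{y,w',b\}$ give $\bar b=\bar y$,
after which $\{w,a',b\}$ and $\{y',w',a'\}$ give $\bar a'=\bar y'$.
So $\{w,a',b\}$ is three-valued with image in $L$. In both cases $d_L(w)=0$.

Suppose that $d>0$. Choose an $L$-step $(x,y)$ with $d_L(y)=d-1$, and put $y'=x\wedge y$.
Then $\bar x=\bar y=\bar w$, and $\bar x,\bar y',\bar w'$ are not collinear.
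By the inductive hypothesis, it suffices to reach $w$ from $y$ by a single step,
or by a step which is not an $L$-step followed by an $L$-step.

Consider the dual affine case.
If $a=a'$, then $\bar a$ lies on $\bar y'\bar w'$, so $\bar a\neq\bar x$ and $(y,w)$ is a step.
If $b=b'$, then $\{y,w',b\}$ and $\{y',w,b\}$ give $\bar b=\bar x$, and we use the path $y,b,w$.

Consider the affine case. If $\bar a\neq\bar x$, then $(y,w)$ is a step, so assume $\bar a=\bar x$.
The lines $\{y',a,b\}$ and $\{y,w',b\}$ give $\bar b=\bar x$,
and the lines $\{w',a,b'\}$ and $\{y',w,b'\}$ give $\bar b'=\bar x$.
Also $\bar a'\neq\bar x$, as it lies on $\bar y'\bar w'$.
If $\bar a'\in L$ we use the path $y,b,w$, whose steps have third points $w'$ and $a'$.
Otherwise we use $y,b',w$, whose steps have third points $a'$ and $y'$.
This proves \eqref{eq transport}.

A block containing no three-valued line has a single image.
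So let the block $X$ contain a three-valued line with image in $L$, and put $U=\{x\mid d_L(x)<\infty\}$.
The image of $U$ lies in $L$, and by \eqref{eq transport} the set $U$ is closed under all steps.
Suppose that $x\in U$ lies on a three-valued line with image in $L'\neq L$.
A path of $L$-steps leads from $x$ to a point $x_0$ with $d_L(x_0)=0$.
These are not $L'$-steps, so $d_{L'}(x_0)\leq d_{L'}(x)=0$, contrary to Lemma~\ref{lem meet}.
Hence every three-valued line which meets $U$ lies in $U$, and $X\subseteq U$.
\end{proof}

\begin{lemma}
\label{lem blocks}
\begin{enumerate}
\itemsep0pt
\item[i.] As a vector space $T=\bigoplus_XT_X$, with $\one_X\in T_X$ and $\dim T_X\leq2$.
\item[ii.] A line which does not lie in a block consists of a step and a point of another block.
\item[iii.] If $\phi$ is a function on $X$ with $\phi*T_X\subseteq T_X$, then $\phi$ is constant.
\end{enumerate}
\end{lemma}
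\begin{proof}
i. By \eqref{eq criterion}, $T$ contains $\one_X$ and is closed under pointwise multiplication by it.
Elements of $T$ are linear functions of the image, so the bound follows from Lemma~\ref{lem collinear}.

ii. Since $\one_X\in T$, points with equal images lie in the same block. So such a line is two-valued.

iii. Both $\phi$ and $\phi*\phi$ lie in $T$, so $\phi\times(\phi*\phi)=0$.
By Vandermonde's determinant, $\phi$ repeats a value on each line.
Being affine, it is therefore constant on each three-valued line. It also agrees at the two ends of each step.
\end{proof}

Let $X,Y$ be distinct blocks. For $u\in T_X$ and $y\in Y$, put
\[
\phi_{XY}(u)(y)=\sum u_x,
\]
with one term for each line $\{y,x,x'\}$ such that $x,x'\in X$.
By Lemma~\ref{lem blocks}~ii.\ we have $u_x=u_{x'}$ on such a line, and no line meets three blocks.
So \eqref{eq product} gives
\begin{equation}
\label{eq mixed}
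uv=\al\bigl(\phi_{YX}(v)*u+\phi_{XY}(u)*v\bigr)\qquad\text{for }u\in T_X,\ v\in T_Y.
\end{equation}
This product lies in $T$, so Lemma~\ref{lem blocks}~i.\ and iii.\ show that the functions $\phi_{XY}(u)$ are constant.
We treat them as scalars.
In particular $n_{XY}=\phi_{XY}(\one_X)$ is the number of lines through any point of $Y$ whose other two points are in $X$.
We write $X\to Y$ if $n_{XY}>0$.
From \eqref{eq product} we also have
\begin{equation}
\label{eq pure}
(v\one_Y)_x=-\al\,\phi_{YX}(v)\qquad\text{for }v\in T_Y,\ x\in X.
\end{equation}

\begin{lemma}
\label{lem order}
Let $X,Y,Z$ denote distinct blocks.
\begin{enumerate}
\itemsep0pt
\item[i.] If $X\to Y$ and $Y\to Z$, then $X\to Z$.
\item[ii.] The six possible arrows between $X,Y,Z$ do not all hold.
\item[iii.] If $X\to Y$ and $Y\to X$, then $\dim T_X=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Using \eqref{eq mixed}, compare the coefficients of $\one_Z$ in $(\one_X\one_Y)\one_Z=\one_X(\one_Y\one_Z)$. This gives
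\[
n_{YX}n_{XZ}+n_{XY}n_{YZ}=n_{XZ}n_{YZ},
\]
which implies i. If all six numbers are positive, it also implies $n_{YX}<n_{YZ}$.
Exchanging $X$ and $Z$ gives the opposite inequality, which proves ii.

For iii., let $u\in T_X$, and let $w_X,w_Y$ be the components of $u\one_X$ in $T_X,T_Y$.
By \eqref{eq mixed} and \eqref{eq pure}, the restriction of $(u\one_X)\one_Y=u(\one_X\one_Y)$ to $X$ reads
\[
\al n_{YX}w_X-\al\,\phi_{YX}(w_Y)\one_X=\al n_{YX}w_X+\al^2n_{XY}n_{YX}u.
\]
So $u$ is a multiple of $\one_X$.
\end{proof}

\begin{definition}
\label{def standard}
Take a chain of subspaces $\emptyset=\cal H_0\subset\dotsm\subset\cal H_r=\cal G$,
put $c_j=\id_{\cal H_j}-\id_{\cal H_{j-1}}$,
and choose an idempotent $f_j$, possibly $0$, in each $M_\al(\cal H_j/\cal H_{j-1})$.
We call the span of the elements $f_j$ and $c_j-f_j$, $1\leq j\leq r$, a {\em chain subalgebra}.
\end{definition}

By Lemma~\ref{lem coset} these elements are orthogonal idempotents, so a chain subalgebra is associative.

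\begin{theorem}
\label{thm main}
Let $\cal G$ be a finite Fischer space and $\al$ admissible.
Every torus of $M_\al(\cal G)$ is a chain subalgebra.
Hence the associative subalgebras of $M_\al(\cal G)$ are exactly the subalgebras of the chain subalgebras.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem order}~i., the relation $\to$ together with equality is a preorder on the blocks of $T$.
Call its equivalence classes layers.
By ii.\ and iii.\ of that lemma, a layer is a single block, or two blocks $X,Y$ with $\dim T_X=\dim T_Y=1$.
So by Lemma~\ref{lem blocks}, each layer contributes $1$ or $2$ to $\dim T$.

Number the layers from $1$ to $r$ so that no arrow leads to a later layer,
and let $\cal H_j$ be the union of the blocks in the first $j$ layers.
Suppose that a line had exactly two points in $\cal H_j$.
By Lemma~\ref{lem blocks}~ii.\ they would lie in one block, which would have an arrow to a later layer.
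So $\cal H_j$ is a subspace.
If a line has exactly one point in $\cal H_j$, then its other two points form a step, on which $\id_{\cal H_j}$ vanishes.
On every other line $\id_{\cal H_j}$ is constant.
Thus $\id_{\cal H_j}\in T$ by \eqref{eq criterion}.

The subalgebra $T_j=T\cap M_\al(\cal H_j)$ is the sum of the $T_X$ with $X\subseteq\cal H_j$.
For such $X$ and a block $Y$ outside $\cal H_j$ we have $\phi_{XY}=0$, so \eqref{eq mixed} shows that $T_j$ is an ideal of $T$.
Its identity $\id_{\cal H_j}$ is therefore the sum of the $\dim T_j$ idempotents $e_i$ which it contains.
Hence $c_j$ is one of the $e_i$ or the sum of two.
These lie in $M_\al(\cal H_j)$ and are annihilated by $\id_{\cal H_{j-1}}$, so we may take either as $f_j$.
\end{proof}

Every idempotent lies in a torus, so we also learn something about idempotents which are not linear.

\begin{corollary}
A primitive idempotent $e$ of $M_\al(\cal G)$ is a coset idempotent,
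or there is a primitive idempotent $e'$ orthogonal to it such that $e+e'$ is a coset idempotent.
\qed
\end{corollary}

\begin{corollary}
\label{cor rank}
The largest dimension of a torus is the same for all admissible $\al$. It equals
\[
t(\cal G)=\max\sum_{j=1}^r\min\{2,\ o(\cal H_j/\cal H_{j-1})\},
\]
where the maximum is over the maximal chains of subspaces of $\cal G$.
\end{corollary}
\begin{proof}
By Lemmas~\ref{lem mn}~i.\ and~\ref{lem coset}, we can choose $f_j\neq0,c_j$ exactly when $o(\cal H_j/\cal H_{j-1})\geq2$.
This gives the formula with the maximum over all chains.
Each term is $1$ or $2$, so refining a chain does not decrease the sum.
\end{proof}

\begin{corollary}
\label{cor complex}
For all but finitely many $\al\in\CC$, every associative subalgebra of the complex algebra $M_\al(\cal G)_\CC$
lies in an associative chain subalgebra.
\end{corollary}
\begin{proof}
Let $\cal G$ have $s$ points. At $\al=0$ the algebra is $\CC^s$, where $uu=0$ implies $u=0$.
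By compactness this implication persists for small $\al$.
Then $uu=u$ has no solutions at infinity, so it has at most $2^s$ solutions by B\'ezout's theorem.
For small real $\al$, the implicit function theorem gives $2^s$ real solutions, near the indicator functions.
So all idempotents are real.
An associative subalgebra has no nonzero nilpotent elements, so it is spanned by idempotents and is the complexification of a real one.
Thus the assertion holds for all small $\al>0$, by Theorem~\ref{thm main}.
It is a first-order condition on $\al$, so the set where it holds is constructible in $\CC$. Being infinite, this set is cofinite.
\end{proof}

For symmetric groups, the labelling of idempotents by subsets in this proof goes back to Halpern and Obers \cite{ho}.
They met the same equations as the diagonal Virasoro master equation for $\mathfrak{so}_n$, and labelled its solutions at high level by graphs.

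\section{Tori in $M_\al(\cal A_n)$}
\label{sec an}

The points of $\cal A_{n-1}$ are the $2$-subsets of $\{1,\dotsc,n\}$.
Its subspaces correspond to partitions of $\{1,\dotsc,n\}$: a subspace consists of the pairs which lie within a part.
For $S\subseteq\{1,\dotsc,n\}$, let $\sigma_S\in M_\al(\cal A_{n-1})$ be the sum of the pairs in $S$.
The {\em clusters} of a rooted binary tree with leaves $1,\dotsc,n$ are the $n-1$ sets of leaves below its inner vertices.

\begin{theorem}
\label{thm sym}
Let $n\geq2$ and $0<\al<\frac12$.
An associative subalgebra of $M_\al(\cal A_{n-1})$ has dimension at most $n-1$.
Those of dimension $n-1$ are the spans of the $\sigma_S$, for $S$ ranging over the clusters of a rooted binary tree.
There are exactly $(2n-3)!!$ of them.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm weyl threshold}, $\al$ is admissible.
Let $\cal H\subset\cal K$ be consecutive in a chain, and suppose that $\cal K$ has $d$ fewer parts than $\cal H$.
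If $d=1$ then $o(\cal K/\cal H)=1$.
So this inclusion always contributes at most $d$ to the dimension of a chain subalgebra, and the bound follows.

Suppose that equality holds. Then always $d\leq2$,
and when $d=2$ the chosen idempotent $f\in M_\al(\cal K/\cal H)$ is neither $0$ nor the identity.
We show that there is a subspace $\cal J$ between $\cal H$ and $\cal K$ such that
$f$ is $\id_{\cal J}-\id_{\cal H}$ or $\id_{\cal K}-\id_{\cal J}$.
It suffices to show that $f$ lies in the span of these two orthogonal idempotents.
This is clear if $\cal K$ merges two separate pairs of parts, as then $o(\cal K/\cal H)=2$.

Otherwise $\cal K$ merges three parts, of sizes $n_1,n_2,n_3$.
For $\{i,j,k\}=\{1,2,3\}$, let $s_i$ be the value of $f$ on the pairs joining parts $j$ and $k$.
By Lemma~\ref{lem coset}, these three values determine $f$.
With $\kappa=1+\al(n_1+n_2+n_3-2)$, equation \eqref{eq product} turns $ff=f$ at such a pair into
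\[
\kappa s_i^2-s_i=\al n_i(s_i-s_j)(s_i-s_k).
\]
If the $s_i$ were distinct, we could divide by $(s_i-s_j)(s_i-s_k)$ and sum over $i$.
By Lagrange interpolation this gives $\kappa=\al(n_1+n_2+n_3)$, that is, $\al=\frac12$.
So we may assume $s_2=s_3$. Let $\cal J$ merge parts $2$ and $3$.
The elements of the coset algebra with $s_2=s_3$ form a plane,
spanned by $\id_{\cal J}-\id_{\cal H}$ and $\id_{\cal K}-\id_{\cal J}$, as required.

Hence the subalgebra is spanned by the $\id_{\cal H}$ for $\cal H$ in a maximal chain.
By \eqref{eq id}, it is spanned by the $\sigma_S$ for the $n-1$ sets $S$ created by the successive merges,
and these are the clusters of a binary tree. Every tree arises from some maximal chain.

If $S$ and $S'$ meet and neither contains the other,
choose one letter in each of $S\smallsetminus S'$, $S\cap S'$ and $S'\smallsetminus S$.
On the line they determine, $\sigma_S\times\sigma_{S'}\neq0$.
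Two distinct trees always have such a pair of clusters, so they give distinct tori by Lemma~\ref{lem mn}.
The number of trees is $(2n-3)!!$.
\end{proof}

Smaller tori need not be linear.
In $\cal A_4$, let $u$ be $1$ on the edges of a pentagon and $-1$ on its diagonals.
By \eqref{eq product}, $uu=(1-\al)(1+3\al)\id$, so
\[
\frac12\Bigl(\id\pm\frac{u}{\sqrt{(1-\al)(1+3\al)}}\Bigr)
\]
are orthogonal idempotents. For $0<\al<\frac12$ they span a torus.
Indeed, by Theorem~\ref{thm main} a larger torus would contain $\id_{\cal H}$ for a proper nonempty subspace $\cal H$.
Then $\id_{\cal H}\times u=0$ would give a set of two to four vertices of the pentagon
such that every other vertex is adjacent to all of them or to none, and there is no such set.
So the idempotents $f_j$ cannot be dropped from Definition~\ref{def standard}.

The algebra $M_{1/4}(\cal A_{n-1})$ is the weight-$2$ algebra of the real form of
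the commutant vertex operator algebra $M_{\rt A_{n-1}}\subseteq V^+_{\sqrt2\rt A_{n-1}}$ of \cite{lsy}.
Its Virasoro vectors are the doubles of its nonzero idempotents \cite[Lemma 5.1]{miyamoto}.
Theorem~\ref{thm main} therefore describes every decomposition of the conformal vector into commuting real Virasoro vectors.
By Theorem~\ref{thm sym} there are at most $n-1$ summands.
The decomposition in \cite{dlmn} is that of the tree with clusters $\{1,\dotsc,i\}$.

\section{Tori and $\cal D_n$, $\cal E_n$}
\label{sec dn}

\begin{theorem}
\label{thm de}
For $0<\al<\frac14$, the largest dimensions of tori are
\[
t(\cal D_n)=\lfloor\tfrac{3n}2\rfloor-1,\qquad t(\cal E_6)=7,\qquad t(\cal E_7)=10,\qquad t(\cal E_8)=12.
\]
\end{theorem}
\begin{proof}
These values of $\al$ are admissible by Theorem~\ref{thm weyl threshold}.
By Corollary~\ref{cor rank}, $t$ is additive over connected components,
and $t(\cal G)$ is the largest value of $t(\cal H)+\min\{2,o(\cal G/\cal H)\}$ over maximal subspaces $\cal H$.
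The subspaces are the closed root subsystems. By \cite{bds} the maximal ones are as follows,
where $\rt D_1=\emptyset$, $\rt D_2=2\rt A_1$ and $\rt D_3=\rt A_3$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|l}
$\rt D_n$ & $\rt A_{n-1}$,\ \ $\rt D_i+\rt D_{n-i}$ for $0<i<n$\\
$\rt E_6$ & $\rt D_5$,\ \ $\rt A_5+\rt A_1$,\ \ $3\rt A_2$\\
$\rt E_7$ & $\rt E_6$,\ \ $\rt D_6+\rt A_1$,\ \ $\rt A_7$,\ \ $\rt A_5+\rt A_2$\\
$\rt E_8$ & $\rt E_7+\rt A_1$,\ \ $\rt D_8$,\ \ $\rt A_8$,\ \ $\rt E_6+\rt A_2$,\ \ $2\rt A_4$
\end{tabular}
\end{center}
The roots in a nonzero class modulo the lattice of the subsystem form one minuscule orbit of its Weyl group.
Up to sign there is one such class, except for $2\rt A_4$, where there are two.
So $o=1$ in all other cases.

We know that $t(\cal A_n)=n$, so the formula for $\cal D_n$ holds when $n\leq3$.
For $n\geq4$, induction gives $t(\cal D_i)+t(\cal D_{n-i})+1\leq\lfloor\frac{3n}2\rfloor-1$, with equality for $i=2$,
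while $\rt A_{n-1}$ gives only $n$.
In the three remaining rows, the values of $t(\cal H)$ are then $6,6,6$, next $7,9,7,7$, and finally $11,11,8,9,8$.
\end{proof}

We end by showing that the range of Theorem~\ref{thm main} cannot be extended to include the threshold.

\begin{lemma}
\label{lem sharp}
For $n\geq3$, the algebras $M_{1/2}(\cal A_n)$ and $M_{1/4}(\cal D_{n+1})$ have continuous families of tori which are not chain subalgebras.
\end{lemma}
\begin{proof}
Identify $M_{1/2}(\cal A_n)$ with the symmetric operators on $\RR^n$.
The projections $e_1,\dotsc,e_n$ onto the vectors of an orthonormal basis
are orthogonal idempotents with sum $\id$ and one-dimensional $1$-eigenspaces, so they span a torus.
In $M_{1/4}(\cal D_{n+1})$, the vectors $x^+-x^-$ span a complement to the image of \eqref{eq double},
and $\iota u$ acts on $x^+-x^-$ by the scalar $(u,x)$.
If no basis vector is proportional to a root, then $(e_i,x)<1$ for all $i$ and $x$.
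So the $\iota e_i$ also have sum $\id$ and one-dimensional $1$-eigenspaces, and they span a torus.

A chain subalgebra of dimension at least $3$ contains $\id_{\cal H}$ for a proper nonempty subspace $\cal H$.
There are finitely many of these elements and none is a multiple of $\id$.
A generic orthonormal basis diagonalises no member of a given finite set of nonscalar operators,
so its tori contain none of them.
\end{proof}

\end{document}
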